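\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Optimal $L^p$-bounds on graded Lie groups]{Optimal orders in $L^p$-bounds for pseudo-differential operators on graded Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a graded Lie group of homogeneous dimension $Q$, operators with symbols in $S^{-m}_{\rho,\delta}$, $\delta\le\rho<1$, are known to be $L^p$-bounded when $m\ge Q(1-\rho)|1/p-1/2|$. We characterise the groups on which this order is optimal. On all other groups, including every group of step at least three, $Q$ can be replaced by a smaller number. On Heisenberg and M\'etivier groups we find the necessary and sufficient order for all $0\le\rho,\delta<1$ and $1<p<\infty$. For $\delta\le\rho$ it is obtained by replacing $Q$ with the topological dimension.
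\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A symbol of type $(\rho,\delta)$ with $\rho<1$ must have some decay if $L^p$-boundedness is to be guaranteed for $p\neq2$. On $\R^n$ the exact amount was found by Fefferman \cite{F}. On a graded Lie group $G$, the corresponding symbol classes $S^m_{\rho,\delta}(G\times\widehat G)$ are those of Fischer and Ruzhansky \cite{FR}. We denote the associated operator classes by $\Psi^m_{\rho,\delta}$. Cardona, Delgado and Ruzhansky extended Fefferman's theorem to them as follows.

\begin{theorem}[\cite{CDR}]\label{old}
Let $G$ have homogeneous dimension $Q$, and let $A\in\Psi^{-m}_{\rho,\delta}$, where $0\le\delta\le\rho\le1$ and $\delta\ne1$. If $m=Q(1-\rho)/2$, then $A$ maps $L^\infty$ to $BMO$ and $H^1$ to $L^1$. If $1<p<\infty$ and $m\ge Q(1-\rho)|\frac1p-\frac12|$, then $A$ is bounded on $L^p$.
\end{theorem}

This is sharp for $G=\R^n$. We determine all groups on which it is sharp, and we improve it on the others. The order is zero when $\rho=1$, so we assume $\rho<1$ throughout.

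Let $\g=\bigoplus_{s\ge1}\g_s$ be the Lie algebra of $G$. The stabiliser of $\xi\in\g^*$ is $\g(\xi)=\{Y\in\g:\xi([Y,\g])=0\}$, and $\xi$ is \emph{regular} if $\dim\g(\xi)$ is minimal. We say that $G$ satisfies \emph{condition} (S) if both of the following hold:
\begin{itemize}
\item[(S1)] $[\g_s,\g_t]=0$ whenever $s\ne t$;
\item[(S2)] the union of the spaces $\g(\xi)$, $\xi$ regular, has nonempty interior in $\g$.
\end{itemize}
By the Jacobi identity, (S1) forces $G$ to have step at most two. Our main result is the following dichotomy.

\begin{theorem}\label{A}
Let $G$ be a graded Lie group.
\begin{itemize}
\item[(a)] If \textup{(S)} fails, there is $D=D(G)<Q$ with the following property. For $0\le\delta\le\rho<1$ and $1\le p\le\infty$, every $A\in\Psi^{-m}_{\rho,\delta}$ is bounded on $L^p(G)$ provided that
\[
m\ge D(1-\rho)\Big|\frac1p-\frac12\Big|.
\]
\item[(b)] If \textup{(S)} holds, $0\le\rho<1$, $1<p<\infty$ and $m<Q(1-\rho)|\frac1p-\frac12|$, then some left-invariant operator in $\Psi^{-m}_{\rho,0}$ is unbounded on $L^p(G)$.
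\end{itemize}
\end{theorem}

Recall that $G$ is a \emph{M\'etivier group} if $\g=\g_1\oplus\g_2$, with both layers nonzero, and the form $\mu([\cdot,\cdot])$ is nondegenerate on $\g_1$ for every $\mu\in\g_2^*\setminus\{0\}$. Heisenberg groups and groups of Heisenberg type are examples. On these groups we solve the $L^p$ problem completely, without assuming $\delta\le\rho$. Write $n=\dim G$ and $n_s=\dim\g_s$.

\begin{theorem}\label{B}
Let $0\le\rho,\delta<1$. If $G$ is a M\'etivier group, put
\[
d=n,\qquad \Lambda=n_1(\delta-\rho)_++n_2\min\{2(\delta-\rho)_+,\,1-\rho\}.
\]
For any other graded group, put $d=Q$ and $\Lambda=Q(\delta-\rho)_+$. Let $A\in\Psi^{-m}_{\rho,\delta}$.
\begin{itemize}
\item[(a)] If $m\ge d(1-\rho)/2$, then $A$ is bounded from $L^\infty$ to $BMO$. If $m\ge (d(1-\rho)+\Lambda)/2$, then $A$ is bounded from $H^1$ to $L^1$.
\item[(b)] If $1<p<\infty$, then $A$ is bounded on $L^p$ provided that
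\begin{equation}\label{order}
m\ge d(1-\rho)\Big|\frac1p-\frac12\Big|+\frac{\Lambda}{\max\{p,2\}}.
\end{equation}
\item[(c)] On a M\'etivier group, for each $1<p<\infty$, condition \eqref{order} is also necessary for all operators in $\Psi^{-m}_{\rho,\delta}$ to be bounded on $L^p$.
\end{itemize}
\end{theorem}

One might hope that $D$ in Theorem \ref{A}(a) can be taken to be $n$ on stratified groups, or at least $Q-c$ for an absolute constant $c>0$. Both statements are false.

\begin{theorem}\label{C}
For every integer $K\ge3$ there is a stratified group of step two on which \textup{(S)} fails and every $D$ as in Theorem \ref{A}\textup{(a)} satisfies $D\ge Q-2/K$.
\end{theorem}

Some comments on these results and on earlier work are in order.
\begin{itemize}
\item Abelian groups satisfy (S). So does the free two-step group on an odd number of generators, since every line in $\g_1$ is the kernel of a skew form of corank one. Thus Theorem \ref{old} is optimal on some non-abelian groups.
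\item On $\mathbb H^k$ with $\delta\le\rho$, Theorem \ref{B} replaces $2k+2$ by $2k+1$ in every assertion of Theorem \ref{old}. For $\delta>\rho$ the optimal order changes form at $2\delta=1+\rho$.
\item On $\R^n$, the estimates for $\delta>\rho$ are due to Hounie \cite{Ho}, \'Alvarez and Hounie \cite{AH}, and Wang \cite{W}.
\item The topological dimension first appeared in multiplier theorems for functions of a sub-Laplacian, in work of Hebisch \cite{He} and M\"uller and Stein \cite{MS}; see Martini \cite{Ma} for M\'etivier groups. The closest result to Theorem \ref{B} is that of Bramati, Ciatti, Green and Wright \cite{BCGW}. They reach the critical order given by $n$ for oscillating spectral multipliers on groups of Heisenberg type. Our symbols depend on $x$ and need not commute with any sub-Laplacian. From this literature we borrow the ideas of using first-layer weights and of decomposing the central frequency dyadically (see also Niedorf \cite{N}).
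\item Martini and M\"uller \cite{MM} proved that the threshold for spectral multipliers is below $Q/2$ on every two-step group. Theorem \ref{A}(a) is of a similar kind, but applies to the full symbol classes and in any step. Part (b) shows that for these classes there are two-step exceptions.
\item We do not compute the best $D$ on a general group. By Theorem \ref{C}, the infimum of the possible values need not be an integer.
\end{itemize}

Section \ref{s2} fixes notation, and Section \ref{s3} reduces the problem to a single frequency. Section \ref{s4} proves Theorem \ref{B}(a),(b), and Section \ref{s5} proves Theorem \ref{A}(a). The lower bounds are in Section \ref{s6}. Theorem \ref{old} is not used in the proofs.

\section{Preliminaries on graded Lie groups and their symbol classes}\label{s2}

\subsection{Graded Lie groups and Rockland operators}
We identify $G$ with $\g$ by the exponential map. Fix a homogeneous basis $X_1,\dots,X_n$, with integer weights $1\le\nu_1\le\dots\le\nu_n$. We view $X_j$ as a left-invariant vector field and write $\tX_j$ for the right-invariant one. Put $[\alpha]=\sum\nu_j\alpha_j$. The dilations are $D_r$, and $h_{(r)}=r^Qh\circ D_r$. We use the Euclidean norm $\|x\|$, the quasi-norm $|x|=\max|x_j|^{1/\nu_j}$, and the balls $B(x,r)=\{xy:|y|<r\}$. The spaces $H^1$ and $BMO$ are those of \cite{FoS}.

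Write $T_kf=f*k$, $\|k\|_*=\|T_k\|_{2\to2}$ and $k^*(y)=\overline{k(y^{-1})}$. Then $T_k^*=T_{k^*}$, $X_jT_k=T_{X_jk}$ and $T_kX_j=T_{\tX_jk}$. Since the group law is polynomial and homogeneous,
\begin{equation}\label{leib}
y^\alpha(f*k)=\sum_{[\alpha']+[\alpha'']=[\alpha]}c^\alpha_{\alpha'\alpha''}\,(y^{\alpha'}f)*(y^{\alpha''}k).
\end{equation}

Let $\cR$ be a positive Rockland operator of degree $\nu$, and let $J=(1+\cR)^{1/\nu}$. We use three facts from \cite[Chapter 4]{FR}. The operators $J^sX^\gamma J^{-s-[\gamma]}$, $s\in\R$, are bounded on $L^2$. The kernel of $J^{-s}$ lies in $L^1\cap L^2$ for $s>Q/2$. The kernel of $\psi(\cR)$ is a Schwartz function if $\psi\in C_c^\infty(\R)$.

If $R\ge1$, $s\ge-[\gamma]$, $t\ge-[\gamma']$ and $g=X^\gamma\tX^{\gamma'}h$, then
\begin{equation}\label{scale}
\|J^sT_{g_{(R)}}J^t\|_{2\to2}\lesssim R^{s+t}\,\|J^{s+[\gamma]}T_hJ^{t+[\gamma']}\|_{2\to2}.
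\end{equation}
To see this, write $g_{(R)}=R^{-[\gamma]-[\gamma']}X^\gamma\tX^{\gamma'}h_{(R)}$ and absorb the derivatives into the powers of $J$. Then rescale and use $1+R^\nu\lambda\le R^\nu(1+\lambda)$.

\subsection{Global H\"ormander classes}
The operator with symbol $\sigma(x,\pi)=\widehat{\kappa_x}(\pi)$ is $Af(x)=(f*\kappa_x)(x)$. Difference operators multiply $\kappa_x(y)$ by monomials in $y$. By Plancherel's theorem, the definition of $\sigma\in S^{-m}_{\rho,\delta}$ in \cite[Section 5.2]{FR} and \cite[Section 4.1]{CDR} therefore reads
\begin{equation}\label{class}
\sup_x\big\|J^{m+\rho[\alpha]-\delta[\beta]-t}\;T_{y^\alpha X_x^\beta\kappa_x}\;J^{t}\big\|_{2\to2}<\infty
\quad\text{for all }\alpha,\beta\text{ and all }t\in\R.
\end{equation}
These classes are Fr\'echet spaces, and orders add under pointwise products of symbols. Moreover $X^\gamma\in\Psi^{[\gamma]}_{1,0}$ and $J^s\in\Psi^s_{1,0}$; see \cite[Sections 5.2, 5.3]{FR}. We need nothing else from the calculus.

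\begin{remark}
Our gain comes from the fact that \eqref{class} controls frequencies on both sides of the symbol. After the definition, \cite{CDR} quotes a statement that the conditions with $t=0$ imply the others. We do not use that statement, and it cannot hold for all $\rho$. On $\mathbb H^1$, right translation by $\exp X_1$ satisfies \eqref{class} with $m=\rho=\delta=t=0$. But it conjugates $X_2$ to $X_2\pm[X_1,X_2]$, so it does not preserve the domain of $J$.
\end{remark}

\section{Reduction to a single frequency}\label{s3}

\begin{definition}
Let $a,b\ge1$. A kernel $k$ is \emph{$b$-admissible} if
\[
\|X^\gamma\tX^{\gamma'}(y^\alpha k)\|_*\le C_{\alpha\gamma\gamma'}\,b^{[\alpha]}\qquad\text{for all }\alpha,\gamma,\gamma'.
\]
An \emph{$(a,b)$-block} is an operator $Tf(x)=(f*k_x)(x)$ such that, for each $\beta$, the kernels $a^{[\beta]}X_x^\beta k_x$ are $b$-admissible uniformly in $x$.
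\end{definition}

These notions refer to families: the constants must be independent of $a$, $b$ and any other parameters. Each estimate below involves only finitely many of the constants.

If $k$ is admissible, so are $k^*$, $X_jk$, $\tX_jk$ and $b^{-[\alpha]}y^\alpha k$. If $T$ is a block, so are $X_jT$, $TX_j$, and the conjugates of $T$ by left translations. For $s\in\nu\mathbb N$ with $s>Q/2$, the operator $J^s$ is differential, and applying $T_kJ^s$ to the kernel of $J^{-s}$ gives
\begin{equation}\label{ker}
\|k\|_p\lesssim\|T_kJ^s\|_{p\to p},\qquad 1\le p\le2.
\end{equation}
In particular, admissible kernels satisfy $\|k\|_2\lesssim1$ and are Schwartz functions.

The Sobolev embedding on $B(x_0,a)$, applied to $w\mapsto (f*k_w)(x)$, shows that for $x\in B(x_0,a)$,
\[
|Tf(x)|\lesssim\sum_{|\beta|\le n}a^{-Q}\int_{B(x_0,a)}|f*(a^{[\beta]}X_w^\beta k_w)(x)|\,dw.
\]
Hence, with $h$ ranging over an admissible family,
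\begin{equation}\label{freeze}
\|Tf\|_{L^p(E)}\lesssim\sup_h\|f*h\|_{L^p(E)},\qquad E\subset B(x_0,a).
\end{equation}

Fix $0\le\psi_0\in C_c^\infty((-2,2))$ with $\psi_0=1$ on $[-1,1]$. For $j\ge1$ put $\psi_j(\lambda)=\psi_0(2^{-j\nu}\lambda)-\psi_0(2^{-(j-1)\nu}\lambda)$. Let $\tau_Rf=f\circ D_R$.

\begin{lemma}\label{dyadic}
Let $A\in\Psi^{-m}_{\rho,\delta}$ and $R=2^j$, $j\ge0$. Then
\[
S_j:=2^{jm}A\psi_j(\cR)=\tau_RT_j\tau_R^{-1},
\]
where $T_j$ is an $(R^{1-\delta},R^{1-\rho})$-block. For Schwartz $f$, the series $\sum_j2^{-jm}S_jf$ converges uniformly to $Af$.
\end{lemma}

\begin{proof}
For $j\ge1$ the kernel of $\psi_j(\cR)$ is $\varphi_{(R)}$, where $\varphi\in\cR^M\mathcal S(G)$ for every $M$. Commuting $y^{\alpha'}$ through $\cR^M$, we write $\tX^{\gamma'}(y^{\alpha'}\varphi)$ as a sum of left-invariant derivatives of Schwartz functions, of degree as large as we wish. Thus \eqref{scale} gives
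\[
\|J^sT_{y^{\alpha'}\varphi_{(R)}}X^{\gamma'}\|_{2\to2}\lesssim R^{s-[\alpha']+[\gamma']}\qquad(s\in\R).
\]
The corresponding bound for $j=0$ is trivial. By \eqref{class}, the operator $X^\gamma T_{y^{\alpha''}X_x^\beta\kappa_x}J^{-s}$ is bounded for $s=[\gamma]-m-\rho[\alpha'']+\delta[\beta]$. Now \eqref{leib} yields
\[
\|X^\gamma\tX^{\gamma'}y^\alpha X_x^\beta(\varphi_{(R)}*\kappa_x)\|_*\lesssim R^{-m+[\gamma]+[\gamma']-\rho[\alpha]+\delta[\beta]}.
\]
After rescaling, this is the first claim. The second follows from \eqref{class} and the Sobolev embedding, since $\sum\psi_j(\cR)f$ converges to $f$ in every Sobolev space.
\end{proof}

The following converse will give all our necessary conditions.

\begin{lemma}\label{nec}
Let $1\le p<\infty$. If every operator in $\Psi^{-m}_{\rho,\delta}$ is bounded on $L^p$, then $(R^{1-\delta},R^{1-\rho})$-blocks satisfy $\|T\|_{p\to p}\lesssim R^m$ for $R\ge1$. The same implication holds for left-invariant operators and left-invariant blocks.
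\end{lemma}

\begin{proof}
By the closed graph theorem, $\|A\|_{p\to p}$ is controlled by finitely many seminorms \eqref{class}. Let $T$ have kernels $k_x$, and let $T'$ have kernels $k_x'=X_1^M\tX_1^Mk_x$, with $M$ large. Put $a=R^{1-\delta}$ and $b=R^{1-\rho}$. For $[\alpha]\le M$, commuting $y^\alpha$ to the right gives
\[
y^\alpha X_x^\beta k'_x=a^{-[\beta]}b^{[\alpha]}X_1^{M-[\alpha]}\tX_1^{M-[\alpha]}h_x
\]
with $h_x$ admissible. The operator $\tau_RT'\tau_R^{-1}$ is smoothing and has kernels $(k'_{D_Rx})_{(R)}$. By \eqref{scale}, its relevant seminorms are $O(R^m)$ once $M$ is large enough. So $\|T'\|_{p\to p}\lesssim R^m$.

It remains to remove the derivatives. The coordinate $y_1$ has the lowest weight, so $e^{icy_1}$ is a character of $G$ for $c\in\R$. Multiplying the kernels by it preserves blocks and $L^p$ operator norms. The bound $O(R^m)$ therefore holds for the operators with kernels
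\[
e^{-icy_1}X_1^M\tX_1^M(e^{icy_1}k_x)=(X_1+ic)^M(\tX_1+ic)^Mk_x,\qquad c=0,1,\dots,2M.
\]
This is a polynomial in $c$ of degree $2M$ with leading coefficient $(-1)^Mk_x$. Hence $T$ is a fixed linear combination of these operators.
\end{proof}

\section{Estimates for pseudo-differential operators}\label{s4}

Since $S^{-m}_{\rho,\delta}\subset S^{-m}_{\rho,\rho}$ for $\delta\le\rho$, we may assume $\delta\ge\rho$ in this section.

\subsection{Local $L^2$-estimates}
For $1\le s\le b$ put
\[
\Gamma(s)=\begin{cases}(b/s)^{Q/2}\min\{1,s^2/b\}^{n_2/2}&\text{if $G$ is a M\'etivier group},\\ (b/s)^{Q/2}&\text{otherwise.}\end{cases}
\]
In both cases,
\begin{equation}\label{gamma}
\Gamma(s)\le b^{d/2}s^{-1/2},\qquad\text{and}\qquad \Gamma(R^{1-\delta})=R^{\Lambda/2}\ \text{ when }b=R^{1-\rho}.
\end{equation}

When $\g=\g_1\oplus\g_2$, we write $y=(z,u)$ and define $B_\mu$ by $\langle B_\mu z,z'\rangle=\mu([z,z'])$. After the Fourier transform in $u$, the first-layer fields $X_j$ and $\tX_j$ become
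\begin{equation}\label{fields}
\partial_{z_j}+\tfrac i2(B_\mu z)_j\qquad\text{and}\qquad\partial_{z_j}-\tfrac i2(B_\mu z)_j.
\end{equation}

\begin{lemma}\label{local}
Let $T$ be an $(a,b)$-block with $a\le b$. Then $\|T\|_{2\to2}\lesssim\Gamma(a)$. For every ball $B$ of radius $s\ge1$,
\begin{align}
|B|^{-1/2}\|Tf\|_{L^2(B)}&\lesssim\Gamma(\min\{s,a\})\|f\|_\infty,\label{l1}\\
|B|^{-1/2}\|T^*f\|_{L^2(B)}&\lesssim\Gamma(a)\,\Gamma(\min\{s,a\})\|f\|_\infty.\label{l2}
\end{align}
\end{lemma}

\begin{proof}
Covering larger balls by balls of radius $a$, we may assume $s\le a$. Fix a common multiple $M>Q$ of the weights. We first treat M\'etivier groups.

\emph{Step 1: decomposition.} Let $t$ run over $s,2s,4s,\dots,t_*$, where $b/2<t_*\le b$. Choose a smooth partition of unity $\sum_t\chi_t(\mu)=1$ on $\g_2^*$ with $|\partial^\alpha\chi_t|\lesssim t^{|\alpha|}$, such that on the support of $\chi_t$
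\[
\|\mu\|\ge1/(2t)\ \text{ if }t<t_*,\qquad \|\mu\|\le2/t\ \text{ if }t>s.
\]
For admissible $k$ put $k^t=\chi_t(-i\partial_u)k$. Define
\[
e_\alpha(z,u)=(z/t,\,u/b^2)^\alpha,\qquad W_t=\sum_{[\alpha]\le M}|e_\alpha|.
\]

We claim that every $e_\alpha k^t$ is $b$-admissible. A central multiplier $\omega(-i\partial_u)$ with $|\partial^\beta\omega|\lesssim b^{2|\beta|}$ preserves admissibility, and so do the factors $u_j/b^2$ and $z_j/b$. This settles the case $t=t_*$. For $t<t_*$, substitute $z=B_\mu^{-1}(B_\mu z)$ to get
\[
(z/t)^\alpha\chi_t(\mu)=\sum_{|\alpha'|=|\alpha|}\omega_{\alpha'}(\mu)(B_\mu z)^{\alpha'},\qquad|\partial^\beta\omega_{\alpha'}|\lesssim t^{|\beta|}.
\]
By \eqref{fields}, multiplication by $i(B_\mu z)_j$ is the operator $X_j-\tX_j$, which preserves admissibility. The claim follows.

Because $t\le b$, formula \eqref{leib} holds for the $e_\alpha$ with bounded coefficients. Thus $\|W_t(f*k^t)\|_2\lesssim\|W_tf\|_2$, and likewise for $(k^t)^*$. By duality,
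\begin{equation}\label{weight}
\|W_t^{-1}(f*k^t)\|_2\lesssim\|W_t^{-1}f\|_2.
\end{equation}

\emph{Step 2: the gain from small central frequencies.} Let $P_s=I$. For $t>s$, let $P_t$ be convolution in $u$ with $t^{-n_2}\phi(u/t)$, where $\phi$ is a real even Schwartz function whose Fourier transform is $1$ for $\|\mu\|\le2$. Then $f*k^t=P_t(f*k^t)=(P_tf)*k^t$. Put $\theta_t=\min\{1,s^2/t\}^{n_2/2}$. If $f$ is supported in $B(0,s)$, then
\begin{equation}\label{bern}
\|W_tP_tf\|_2\lesssim\theta_t\|f\|_2.
\end{equation}
This is clear for $t=s$. For $t>s$, the function $W_t|P_tf|$ is dominated by the convolution in $u$ of $|f|$ with $t^{-n_2}(1+\|u\|/t)^{-n_2-1}$. This kernel has $L^1$ norm $O(1)$ and $L^2$ norm $O(t^{-n_2/2})$. Also $\|f(z,\cdot)\|_1\lesssim s^{n_2}\|f(z,\cdot)\|_2$. So \eqref{bern} follows from Young's inequality.

We have $n_1>n_2$, since $\mu\mapsto B_\mu z$ maps $\g_2^*$ injectively into $z^\perp$ when $z\ne0$. As $\|W_t^{-1}\|_2\approx t^{n_1/2}b^{n_2}$, summing a geometric series gives
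\begin{equation}\label{sum}
\sum_t\theta_t\|W_t^{-1}\|_2\lesssim s^{Q/2}\Gamma(s).
\end{equation}

On any other graded group we use a single index $t$, with $k^t=k$, $P_t=I$, $\theta_t=1$ and $e_\alpha=b^{-[\alpha]}y^\alpha$. The claim of Step 1 and \eqref{weight}--\eqref{sum} then hold at once. The rest of the proof covers both cases.

\emph{Step 3: conclusion.} Combining \eqref{freeze}, the dual of \eqref{bern}, and \eqref{weight}, we obtain
\[
\|Tf\|_{L^2(B(x_0,s))}\lesssim\sum_t\theta_t\big\|W_t(x_0^{-1}\,\cdot)^{-1}f\big\|_2.
\]
With \eqref{sum} this gives \eqref{l1}. Taking $s=a$ and then the $L^2$ norm in $x_0$, it also gives $\|T\|_{2\to2}\lesssim\Gamma(a)$.

Let $T^t$ have kernels $k_x^t$. Apply the $L^2$ bound just proved to the blocks with kernels $e_\alpha k_x^t$. By \eqref{leib} we get $\|W_tT^tg\|_2\lesssim\Gamma(a)\|W_tg\|_2$. So for $f$ supported in $B(0,s)$,
\[
\|Tf\|_1\le\sum_t\|W_t^{-1}\|_2\|W_tT^tP_tf\|_2\lesssim\Gamma(a)\Gamma(s)s^{Q/2}\|f\|_2.
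\]
Duality and translation give \eqref{l2}.
\end{proof}

\subsection{$L^\infty$-$BMO$ and $H^1$-$L^1$ estimates}

\begin{proof}[Proof of Theorem \ref{B}\textup{(a)}]
Let $B$ be a ball of radius $r$, and write $\osc_Bg=\inf_c|B|^{-1/2}\|g-c\|_{L^2(B)}$. Put
\[
\varepsilon_j=\min\{2^jr,(2^jr)^{-1/2}\}+2^{-j(1-\delta)/2},
\]
so that $\sum_j\varepsilon_j\lesssim1$ uniformly in $r$. We claim that the operators of Lemma \ref{dyadic} satisfy, for $\|f\|_\infty\le1$,
\begin{equation}\label{osc}
\osc_B(S_jf)\lesssim2^{jd(1-\rho)/2}\varepsilon_j,\qquad
\osc_B(S_j^*f)\lesssim2^{j(d(1-\rho)+\Lambda)/2}\varepsilon_j.
\end{equation}
After rescaling, these are estimates for $T_j$ on a ball of radius $s=2^jr$. If $s\ge1$, they follow from Lemma \ref{local} and \eqref{gamma}. If $s<1$, the mean value theorem and the Sobolev embedding give
\[
\osc_{B(x_0,s)}g\lesssim s\sum_{|\gamma|\le n+1}\|X^\gamma g\|_{L^2(B(x_0,1))}.
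\]
We then apply Lemma \ref{local}, on the unit ball, to the blocks $X^\gamma T_j$ and $T_j(X^\gamma)^*$.

Suppose $m\ge d(1-\rho)/2$. By \eqref{l1}, the series $\sum2^{-jm}S_jf$ converges in $L^2_{\rm loc}$ for $f\in L^\infty$. By \eqref{osc}, its $BMO$ norm is $O(\|f\|_\infty)$.

Suppose $m\ge(d(1-\rho)+\Lambda)/2$. The second bound in \eqref{osc} and duality give $\sum_j2^{-jm}\|S_jg\|_1\lesssim1$ for every atom $g$. Each $S_j$ is bounded on $L^1$, because its kernels are Schwartz uniformly in $x$. Hence $\sum_j2^{-jm}\|S_jf\|_1\lesssim\|f\|_{H^1}$.
\end{proof}

\subsection{$L^p$-estimates}

\begin{proof}[Proof of Theorem \ref{B}\textup{(b)}]
By Lemmas \ref{dyadic} and \ref{local}, $\|A\psi_j(\cR)\|_{2\to2}\lesssim2^{j(\Lambda/2-m)}$ for every real $m$ and every $A\in\Psi^{-m}_{\rho,\delta}$. Let $A'\in\Psi^{-m-\nu}_{\rho,\delta}$ have symbol $(1+\pi(\cR))^{-1}\sigma(x,\pi)$. The Leibniz rule for the differential operator $J^\nu$ shows that
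\[
J^\nu A\in\Psi^{-m+\nu}_{\rho,\delta},\qquad A-J^\nu A'\in\Psi^{-m-(1-\delta)}_{\rho,\delta}.
\]
Applying the preceding bound to these two operators and to $A'$, we get
\[
2^{-j\Lambda/2}\|\psi_i(\cR)S_j\|_{2\to2}\lesssim\min\{2^{(j-i)\nu},\,2^{(i-j)\nu}+2^{-j(1-\delta)}\}\lesssim2^{-(1-\delta)|i-j|}.
\]
Also $S_j\psi_l(\cR)=0$ for $|j-l|\ge2$. By Schur's test, the finite sums $\sum c_j2^{-j\Lambda/2}S_j$ with $|c_j|\le1$ are uniformly bounded on $L^2$.

Now consider the analytic families
\[
\sum_{j\le N}c_j2^{-j((1-\zeta)\Lambda+\zeta d(1-\rho))/2}S_j,\qquad
\sum_{j\le N}c_j2^{-j(\Lambda+\zeta d(1-\rho))/2}S_j^*.
\]
They are uniformly bounded on $L^2$ when $\operatorname{Re}\zeta=0$. By \eqref{osc}, they are uniformly bounded from $L^\infty$ to $BMO$ when $\operatorname{Re}\zeta=1$. The Fefferman--Stein interpolation theorem \cite{FeS}, which holds on spaces of homogeneous type, gives uniform $L^q$ bounds at $\zeta=1-2/q$ for $2\le q<\infty$. If $p\ge2$, use the first family with $q=p$. If $p\le2$, use the second with $q=p'$. In both cases the exponent of $2^{-j}$ is the right-hand side of \eqref{order}. Choosing the $c_j$ appropriately and letting $N\to\infty$ completes the proof.
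\end{proof}

\section{Estimates below the homogeneous dimension}\label{s5}

When (S) fails, we shall show that admissible kernels concentrate near an algebraic hypersurface. The model is the identity $\partial_u\,z_1=X_2-\tX_2$ on $\mathbb H^1$. Lemma \ref{identity} provides a substitute for it on every such group.

\subsection{Invariant polynomials and central operators}
Let $\cU$ and $\widetilde{\cU}$ be the algebras of left- and right-invariant differential operators, and let $\cZ=\cU\cap\widetilde\cU$ be their common centre. We view $S(\g)$ as the algebra of polynomials on $\g^*$. We use the following classical results; see \cite[Sections 1.11, 4.7, 4.8]{Di} and \cite[Chapters 3, 4]{CG}.
\begin{itemize}
\item[(F1)] (Duflo--Vergne) If $\xi$ is regular, then $\g(\xi)$ is abelian.
\item[(F2)] (Chevalley--Rosenlicht) Let $\mathfrak h$ be an ideal. The differentials $dp(\xi)$ of the real invariants $p\in S(\mathfrak h)^G$ lie in $\g(\xi)\cap\mathfrak h$. They span it for $\xi$ in a nonempty Zariski open set.
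\item[(F3)] (Dixmier) Symmetrisation is an algebra isomorphism $\omega:S(\g)^G\to\cZ$. The representation attached to the orbit of $\xi$ sends $\omega(p)$ to the scalar $p(i\xi)$.
\item[(F4)] If $\mathbb K$ is the fraction field of $\cZ$, then $\mathbb K\otimes_\cZ\cU$ is a Weyl algebra over $\mathbb K$.
\item[(F5)] (Kirillov) For $h\in\mathcal S(G)$ and an invariant Borel set $E\subset\g^*$,
\[
\int_{\mathcal O_\pi\subset E}\Tr\widehat h(\pi)\,d\pi=c\int_E\mathcal Fh(\xi)\,d\xi.
\]
Here $\mathcal O_\pi$ is the orbit of $\pi$ and $\mathcal F$ is the Euclidean Fourier transform.
\end{itemize}

Let $r$ be the dimension of a regular stabiliser. Apply (F2) to the ideals $\g_{\ge s}=\bigoplus_{t\ge s}\g_t$, at a regular point which is generic for all of them. We obtain real invariants $p_i\in S(\g_{\ge s_i})^G$, $1\le i\le r$, such that the vectors
\[
v_i(\xi):=\text{the $\g_{s_i}$-component of }dp_i(\xi)=\sum_{\nu_l=s_i}v_{il}(\xi)X_l
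\]
are linearly independent at that point. They are then independent on a nonempty Zariski open set $\Omega$ of regular points. We record four consequences.

The coefficients $v_{il}$ are invariant polynomials, because $G$ acts trivially on $\g_{\ge s}/\g_{\ge s+1}$. On $\Omega$ the $dp_i(\xi)$ form a basis of $\g(\xi)$, so every invariant polynomial is algebraic over $\mathbb C(p_1,\dots,p_r)$. By (F1) the $dp_i(\xi)$ commute, and taking components of lowest weight gives $[v_i(\xi),v_j(\xi)]=0$. Finally, under (S1) every $\g(\xi)$ is a graded subspace, so the $v_i(\xi)$ form a basis of it when $\xi\in\Omega$.

\begin{lemma}\label{identity}
Suppose that \textup{(S)} fails. Then there are a homogeneous polynomial $q\ne0$ on $G$, of homogeneous degree $N\ge1$, and a homogeneous $Z\in\cZ\setminus\{0\}$, such that for all smooth $k$
\begin{equation}\label{id}
Z(qk)=\sum_{[\alpha]\le N-1}\sum_{\gamma,\gamma'}c_{\alpha\gamma\gamma'}X^\gamma\tX^{\gamma'}(y^\alpha k),
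\end{equation}
with finitely many constants $c_{\alpha\gamma\gamma'}$.
\end{lemma}

\begin{proof}
\emph{Step 1: choice of $q$.} There is a homogeneous $q\neq0$ such that
\begin{equation}\label{vanish}
q\Big(\sum_it_iv_i(\xi)\Big)=0\qquad(t\in\R^r,\ \xi\in\Omega).
\end{equation}
Indeed, if $[\g_s,\g_{s'}]\ne0$ for some $s\ne s'$, take a nonzero coordinate of $[y_{(s)},y_{(s')}]$, where $y_{(s)}$ is the $\g_s$-component of $y$. If (S1) holds, then (S2) fails. The union in (S2) is then a semialgebraic set without interior, so a nonzero polynomial vanishes on it. This union is dilation invariant, so we may take the polynomial homogeneous. Let $N$ be the homogeneous degree of $q$.

\emph{Step 2: commutators.} Let $\cP_l$ be the space of polynomials of homogeneous degree at most $l$, viewed as multiplication operators. Products of spaces denote linear spans. The algebra $\mathcal D=\bigcup_l\cU\cP_l$ of differential operators with polynomial coefficients has no zero divisors. Put $Z_i=\omega(p_i)$ and, for $\beta\in\mathbb N_0^r$,
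\[
\mathsf D^\beta=\prod_i(\ad Z_i)^{\beta_i},\qquad\langle\beta\rangle=\sum_is_i\beta_i.
\]
Each $\ad Z_i$ is left $\cU$-linear. If $g$ is a homogeneous polynomial of degree $l$, the Leibniz rule gives
\[
[Z_i,g]\equiv\sum_{\nu_j=s_i}\omega(v_{ij})\,(X_jg)\pmod{\cU\cP_{l-s_i-1}}.
\]
Hence $\mathsf D^\beta g=0$ if $\langle\beta\rangle>l$. Iterating, and using (F3) and the fact that the $v_i(\xi)$ commute, we also get
\begin{equation}\label{top}
\mathsf D^\beta g=\omega\Big(\partial_t^\beta\big|_{t=0}\,g\big(\textstyle\sum_it_iv_i\big)\Big)\qquad\text{if }\langle\beta\rangle=l.
\end{equation}

Define
\[
E_l=\{L\in\mathcal D:\mathsf D^\beta L=0\text{ whenever }\langle\beta\rangle>l\}.
\]
By \eqref{vanish} and \eqref{top}, $q\in E_{N-1}$. It is therefore enough to prove that
\begin{equation}\label{claim}
L\in E_l\ \Longrightarrow\ ZL\in\cU\widetilde\cU\cP_l\ \text{ for some }Z\in\cZ\setminus\{0\}.
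\end{equation}
Indeed, $\cU\widetilde\cU\cP_{N-1}$ is dilation invariant, so for $L=q$ we may replace $Z$ by a nonzero homogeneous component.

\emph{Step 3: the case $l=0$.} First, each $L\in E_0$ commutes with every $Z\in\cZ$. Suppose not. Since $\ad Z$ is locally nilpotent, some $L'=(\ad Z)^jL\in E_0$ satisfies $[Z,L']\ne0$ and $[Z,[Z,L']]=0$. Take a nonzero polynomial $P$ over $\mathbb C[Z_1,\dots,Z_r]$, of least degree, with $P(Z)=0$. Then $0=[P(Z),L']=P'(Z)[Z,L']$, a contradiction.

We may thus form the algebra $\mathcal C=\mathbb K\otimes_\cZ E_0$. By (F4) it contains the Weyl algebra $\mathbb K\otimes_\cZ\cU$, with canonical generators $a_i,b_i$, say. The derivations $\ad a_i$ and $\ad b_i$ are locally nilpotent on the Weyl algebra. They are also locally nilpotent on $\mathcal C$. This follows by clearing denominators and by induction on $l$, since $[u,u'g]\equiv[u,u']g$ modulo $\cU\cP_{l-1}$ for $u,u'\in\cU$ and $g\in\cP_l$.

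If a locally nilpotent derivation $\partial$ satisfies $\partial b=1$, then every element is a finite sum $\sum b^jc_j$ with $\partial c_j=0$, by induction on its order of nilpotency. Apply this successively to $\ad a_1,-\ad b_1,\ad a_2,\dots$, each time on the joint kernel of the preceding derivations. It follows that $\mathcal C$ is spanned by products of elements of the Weyl algebra with elements commuting with $\cU$. A differential operator commuting with $\cU$ is right-invariant. Clearing denominators gives \eqref{claim} for $l=0$.

\emph{Step 4: induction.} Let $L\in E_l$ with $l\ge1$. Since the $v_i$ are independent, there are linear forms $\ell_i$ on $\g$, homogeneous of degree $s_i$ and with coefficients in the fraction field of $S(\g)^G$, such that $\ell_i(v_j)=\delta_{ij}$. Clear denominators in the products $\ell^\beta/\beta!$ and apply $\omega$ to the coefficients. By \eqref{top}, we obtain $g_\beta\in\cZ\cP_l$ and $Z_0\in\cZ\setminus\{0\}$ with
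\[
\mathsf D^{\beta'}g_\beta=\delta_{\beta\beta'}Z_0\qquad(\langle\beta\rangle=\langle\beta'\rangle=l).
\]
For these $\beta$ we have $\mathsf D^\beta L\in E_0$. Therefore
\[
Z_0L-\sum_{\langle\beta\rangle=l}(\mathsf D^\beta L)\,g_\beta\in E_{l-1}.
\]
Step 3 and the induction hypothesis now give \eqref{claim}.
\end{proof}

\subsection{Improved $L^p$-boundedness}

\begin{lemma}\label{gain}
If \textup{(S)} fails, there is $D_0\in(0,Q)$ such that $b$-admissible kernels satisfy $\|(1+|y|/b)^Mk\|_1\lesssim_M b^{D_0/2}$ for every $M$.
\end{lemma}

\begin{proof}
Take $q$, $N$ and $Z=\omega(P)$ from Lemma \ref{identity}, and fix $s\in\nu\mathbb N$ with $s>Q/2$. Recall that a sufficiently small negative power of the modulus of a nonzero polynomial is locally integrable. Since $P$ is homogeneous, there is thus $c>0$ such that $\int_{|P(i\xi)|\le\epsilon}|g(\xi)|\,d\xi\lesssim_g\epsilon^c$ for Schwartz $g$. Apply (F5) to each term on the right of
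\[
J^{-2s}\lesssim\sum_{j\ge0}2^{-2sj}\psi_0(2^{-j\nu}\cR),
\]
and rescale. This gives
\[
\int_{|\pi(Z)|\le\epsilon}\Tr\pi(J^{-2s})\,d\pi\lesssim\sum_{j\ge0}2^{(Q-2s)j}\epsilon^c\lesssim\epsilon^c.
\]

By \eqref{id}, $\|Z(qk)\|_2\lesssim b^{N-1}$. Also $\|T_{qk}J^s\|_{2\to2}\lesssim b^N$. Splitting the Plancherel integral according to whether $|\pi(Z)|>\epsilon$, we find
\[
\|qk\|_2^2\lesssim\epsilon^{-2}b^{2N-2}+\epsilon^cb^{2N}.
\]
Put $q_b=b^{-N}q$ and take $\epsilon=b^{-1/2}$. Then $\|q_bk\|_2\lesssim b^{-c_1}$ for some $c_1=c_1(G)>0$.

Let $w=1+|y|/b$. The same estimates apply to the admissible kernels $b^{-[\alpha]}y^\alpha k$, so $\|w^Lq_bk\|_2\lesssim b^{-c_1}$ and $\|w^Lk\|_2\lesssim1$ for every $L$. Choose a small $\theta>0$ with $|q|^{-2\theta}$ locally integrable. For large $L$, H\"older's inequality gives
\[
\|w^Mk\|_1\le\big\|w^{M-L}|q_b|^{-\theta}\big\|_2\,\|w^Lq_bk\|_2^\theta\,\|w^Lk\|_2^{1-\theta}\lesssim b^{Q/2-c_1\theta}.\qedhere
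\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}\textup{(a)}]
We may take $\delta=\rho$. Let $T$ be a $(b,b)$-block. Lemma \ref{gain} gives $\|T\|_{\infty\to\infty}\lesssim b^{D_0/2}$. Together with \eqref{freeze}, it also gives
\[
\|Tf\|_{L^1(B(x_0,b))}\lesssim b^{D_0/2}\int_G(1+|x_0^{-1}y|/b)^{-Q-1}|f(y)|\,dy.
\]
Integrating in $x_0$ yields $\|T\|_{1\to1}\lesssim b^{D_0/2}$. By Lemma \ref{local}, $\|T\|_{2\to2}\lesssim1$. Interpolation gives
\[
\|S_j\|_{p\to p}\lesssim2^{jD_0(1-\rho)|1/p-1/2|},\qquad1\le p\le\infty.
\]
Fix $D\in(D_0,Q)$. For $p\ne2$ the series $\sum2^{-jm}S_j$ converges in operator norm. The case $p=2$ is contained in Theorem \ref{B}(b).
\end{proof}

\section{Sharpness of the estimates}\label{s6}

Throughout this section, $b=R^{1-\rho}$ is large.

\subsection{M\'etivier groups}

\begin{proof}[Proof of Theorem \ref{B}\textup{(c)}]
Write $\Pi(s,e)=\{\|z\|\le s,\ \|u\|\le e\}$. Let $\phi(z,u)=b^{-n_2}\phi_0(z,u/b)$, where $\phi_0\ge0$ is smooth, supported in $\Pi(1,1)$, and of integral one. Then $\|\phi*\phi\|_p\approx\|\phi\|_p$. For $g\in\Pi(b,b^2)$, the conjugates by $g$ of $\Pi(1,b)$ and of the support of $\phi*\phi$ lie in $H=\Pi(C_0,C_0b)$, with $C_0$ depending only on $G$.

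Call a finitely supported measure $\varpi$ \emph{good} if $\|y^\alpha\varpi\|_*\lesssim b^{[\alpha]}$ for all $\alpha$. The point masses $\delta_g$, $g\in\Pi(b,b^2)$, are good. If $\varpi$ and $\varpi'$ are good, then $\varpi'*\phi*\varpi$ is $b$-admissible. To check this, use \eqref{leib}, the identity
\[
X_j(h*\varpi)=(X_jh)*\varpi+\sum_{i\le n_1}(b[X_i,X_j]h)*(b^{-1}z_i\varpi),
\]
and its analogue for $\tX_j$. The operations $X_j$, $\tX_j$, $b\partial_{u_l}$ and $b^{-[\alpha]}y^\alpha$ preserve the form $b^{-n_2}\phi_1(z,u/b)$, with $\phi_1$ in a bounded subset of $C_c^\infty$. Functions of this form are bounded in $L^1$, which proves admissibility.

The Rudin--Shapiro signs $\epsilon_j$ satisfy $|\sum_{0\le j<N}\epsilon_je^{ij\vartheta}|\lesssim N^{1/2}$ for all $N\geq1$ and $\vartheta\in\R$; see \cite{Ru}. For $1\le s\le b$, put $e(s)=\max\{s^2,b\}$ and $N(s)=s^{n_1}(e(s)/b)^{n_2}$. Define
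\[
\varpi_s=N(s)^{-1/2}\,\varpi^{(1)}*\dots*\varpi^{(n)},\qquad\varpi^{(l)}=\sum_{0\le j<N_l}\epsilon_j\,\delta_{j\lambda_lX_l}.
\]
Here $(\lambda_l,N_l)=(L,s)$ in the first layer, $(\lambda_l,N_l)=(Lb,e(s)/b)$ in the second, and $L$ is a large constant. The spectral theorem and summation by parts give $\|y^\alpha\varpi^{(l)}\|_*\lesssim b^{[\alpha]}N_l^{1/2}$. So $\varpi_s$ is good, by \eqref{leib}.

The measure $\varpi_s$ has about $N(s)$ atoms, all in $\Pi(Cs,Ce(s))$. Two distinct atoms either have first-layer parts at distance at least $L$, or differ by a central element of norm at least $Lb$. For large $L$, the right translates of $H$ by the atoms are thus disjoint. Hence
\begin{equation}\label{spread}
\|F*\varpi_s\|_p\approx N(s)^{1/p-1/2}\|F\|_p\qquad\text{if }\operatorname{supp}F\subset H.
\end{equation}

Let $k=\phi*\varpi_b$. Since $N(b)=b^n$, we have $\|\phi*k\|_p\approx b^{n(1/p-1/2)}\|\phi\|_p$. Lemma \ref{nec}, applied to $T_k$ and $T_{k^*}$, gives $m\ge n(1-\rho)|1/p-1/2|$. This settles the case $\delta\le\rho$.

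Now let $\delta>\rho$ and $a=R^{1-\delta}$. Note that $N(b)/N(a)=\Gamma(a)^2$. Choose a cutoff $\eta(z,u)=\eta_0(z/a,u/e(a))$ equal to $1$ on $H\cdot\operatorname{supp}\varpi_a$, with $\eta_0\in C_c^\infty$ fixed. Then $|X^\beta\eta|\lesssim a^{-[\beta]}$. Let
\[
\mathcal G=\Pi(b,b^2)\cap\big(L'a\mathbb Z^{n_1}\times L'e(a)\mathbb Z^{n_2}\big),
\]
so that $\#\mathcal G\approx\Gamma(a)^2$. For a large constant $L'$, the functions $\eta(g^{-1}\cdot)$, $g\in\mathcal G$, have disjoint supports. Thus, for any admissible kernels $k_g$,
\[
Tf(x)=\sum_{g\in\mathcal G}\eta(g^{-1}x)\,(f*k_g)(x)
\]
is an $(a,b)$-block.

If $p\le2$, take $k_g=\phi*\delta_g*\varpi_a$. Then $\phi*k_g=\delta_g*F_g*\varpi_a$, where $F_g$ is a conjugate of $\phi*\phi$ supported in $H$. So $\eta(g^{-1}\cdot)=1$ on the support of $\phi*k_g$. Testing on $\phi$ and using \eqref{spread},
\[
\|T\|_{p\to p}\gtrsim\Gamma(a)^{2/p}N(a)^{1/p-1/2}=\Gamma(a)\,b^{n(1/p-1/2)}.
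\]

If $p\ge2$, choose $f$ with $\|f\|_p=1$ and $\langle f*k^*,\phi\rangle=\|\phi*k\|_{p'}$. Then $\|f*k^*\|_{L^p(\Pi(1,b))}\gtrsim b^{n(1/2-1/p)}$. Take $k_g=k^**\delta_g$. Since $\Pi(1,b)g\subset gH$,
\[
\|Tf\|_p\gtrsim\Gamma(a)^{2/p}\,b^{n(1/2-1/p)}.
\]
In both cases, \eqref{gamma} and Lemma \ref{nec} give \eqref{order}.
\end{proof}

\subsection{Groups satisfying condition (S)}

Suppose that all left-invariant operators in $\Psi^{-m}_{\rho,0}$ are bounded on $L^p$, where $1\le p<\infty$. Admissible kernels are stable under $k\mapsto k^*$, so the bound of Lemma \ref{nec} holds on both $L^p$ and $L^{p'}$. By \eqref{ker}, $b$-admissible kernels then satisfy
\begin{equation}\label{test}
\|k\|_{p_0}\lesssim b^{m/(1-\rho)},\qquad p_0=\min\{p,p'\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}\textup{(b)}]
By \eqref{test}, it suffices to find admissible kernels with $\|k\|_{p_0}\gtrsim b^{Q(1/p_0-1/2)}$. We use $p_1,\dots,p_r$, the weights $s_i$ and the set $\Omega$ from Section \ref{s5}. Put $\mathbf p=(p_1,\dots,p_r)$ and $\varsigma=\sum s_i$.

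The set $\bigcup_{\xi\in\Omega}\g(\xi)$ is semialgebraic and dense in the union in (S2), so it has positive measure. By a countable covering argument, there is $\xi_0\in\Omega$ such that $\bigcup_{\xi\in O}\g(\xi)$ has positive measure for every neighbourhood $O$ of $\xi_0$.

\emph{Step 1: a phase estimate.} We claim that the following holds for a small enough ball $O\subset\Omega$ about $\xi_0$ and all $0<\epsilon<1$. If $\xi,\zeta\in O$ satisfy $|p_i(\xi)-p_i(\zeta)|\le2b^{-s_i}$ for all $i$, then
\begin{equation}\label{phase}
|x|\le\epsilon b\ \text{ and }\ \|\zeta([x,\cdot])\|\le\epsilon\quad\Longrightarrow\quad|\xi(x)-\zeta(x)|\le C\epsilon.
\end{equation}

Let $V$ be a graded complement of $\g(\xi_0)^\perp$ in $\g^*$. By the submersion theorem, we can write $\xi=\xi'+\xi'([Y,\cdot])$ and $\zeta=\zeta'+\zeta'([Y',\cdot])$, with $\xi',\zeta'\in\xi_0+V$ close to $\xi_0$ and $\|Y\|,\|Y'\|\le1$. As $G$ has step at most two, $\xi'$ and $\zeta'$ lie on the orbits of $\xi$ and $\zeta$, and $\zeta'=\zeta$ on $[\g,\g]$.

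For each $s$, the $p_i$ with $s_i\ge s$ depend only on the coordinates of weight at least $s$. They are local coordinates on the corresponding part of $\xi_0+V$. Hence the weight-$s$ component of $\xi'-\zeta'$ is $O(b^{-s})$. The weight-$s$ component of $x+[Y,x]$ is $O(\epsilon b^s)$. So \eqref{phase} follows from
\[
\xi(x)-\zeta(x)=(\xi'-\zeta')(x+[Y,x])+\zeta([Y-Y',x]).
\]
From now on $\epsilon$ is fixed, with $C\epsilon\le1$.

\emph{Step 2: the kernels.} Take $0\le\chi\in C_c^\infty(O)$ with $\chi=1$ on a ball $\|\xi-\xi_0\|\le3r_0$. Take $0\le\eta\in C_c^\infty((-1,1)^r)$ with $\eta=1$ on $[-\frac34,\frac34]^r$. For $\theta\in\mathbb Z^r$, put
\[
k_\theta(x)=\int_{\g^*}e^{i\xi(x)}\chi(\xi)\,\eta\big((b^{s_i}p_i(\xi))_i-\theta\big)\,d\xi.
\]

Every sum $k=\sum\pm k_\theta$ is admissible. Indeed, $\mathcal Fk=\chi\cdot\Phi\circ\mathbf p$ with $|\partial^\beta\Phi|\lesssim b^{\langle\beta\rangle}$. Since $\partial_lp_i=0$ when $\nu_l<s_i$,
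\[
y^\alpha k=\sum_{\langle\beta\rangle\le[\alpha]}\big((\partial^\beta\Phi)\circ\mathbf p\big)(-i\partial)\,\phi_{\alpha\beta}
\]
with fixed Schwartz functions $\phi_{\alpha\beta}$. In step at most two, left and right translations are affine maps with linear part in $\operatorname{Ad}(G)$. So a Euclidean Fourier multiplier with coadjoint-invariant symbol commutes with them. It therefore commutes with all $X_j$ and $\tX_j$, and it increases $\|\cdot\|_*$ by at most the supremum of its symbol. This proves admissibility.

\emph{Step 3: the lower bound.} Let $E$ be the set of $x$ with $|x|\le\epsilon b$ that lie in $\g(\xi_1)$ for some $\xi_1$ with $\|\xi_1-\xi_0\|<r_0$. Stabilisers are dilation invariant, so $|E|\approx b^Q$. Fix $x\in E$ and a corresponding $\xi_1$, and put
\[
M_x=\{\zeta:\|\zeta-\xi_1\|<r_0,\ \|\zeta([x,\cdot])\|\le\epsilon\}.
\]
Let $(Y_l)$ be a homogeneous orthonormal basis of the orthogonal complement of $\g(\xi_1)$, with weights $t_l$. Then $\sum t_l=Q-\varsigma$. We have $[x,\g(\xi_1)]=0$ by (F1), and $\|[x,Y_l]\|\lesssim b^{t_l}$ by (S1). Thus $M_x-\xi_1$ contains the intersection of a fixed ball with symmetric slabs of widths $\gtrsim b^{-t_l}$. The pigeonhole principle gives $|M_x|\gtrsim b^{\varsigma-Q}$.

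For $\zeta\in M_x$, let $\theta$ be a lattice point nearest to $(b^{s_i}p_i(\zeta))_i$. Since $\mathbf p$ is a submersion, the amplitude in $k_\theta$ has integral $\gtrsim b^{-\varsigma}$. By \eqref{phase}, $|k_\theta(x)|\gtrsim b^{-\varsigma}$. Each $\theta$ comes from a set of $\zeta$ of measure $O(b^{-\varsigma})$, so at least $cb^{2\varsigma-Q}$ values of $\theta$ occur. Therefore
\[
\sum_\theta|k_\theta(x)|^2\gtrsim b^{-Q}\qquad(x\in E).
\]
By Khintchine's inequality, some choice of signs gives $\|k\|_{p_0}\gtrsim b^{Q/p_0-Q/2}$.
\end{proof}

\subsection{Groups with an arbitrarily small gain}

\begin{proof}[Proof of Theorem \ref{C}]
For $\lambda,f\in\R^K$, indexed from $0$ to $K-1$, define $F_\lambda f\in\R^K$, indexed from $1$ to $K$, by
\begin{align*}
(F_\lambda f)_1&=\lambda_1f_0-\lambda_0f_1,\\
(F_\lambda f)_2&=\lambda_2f_0-\lambda_0f_2-\lambda_1f_1,\\
(F_\lambda f)_i&=\lambda_if_0-\lambda_0f_i-\lambda_{i-1}f_1+\lambda_1f_{i-1}\qquad(3\le i\le K-1),\\
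(F_\lambda f)_K&=\lambda_{K-1}f_1-\lambda_1f_{K-1}.
\end{align*}
Suppose $\lambda_0\ne0$. The submatrix of $F_\lambda$ with rows and columns $1,\dots,K-1$ is triangular and invertible. The kernel of the first $K-1$ rows is spanned by the vector $f(\lambda)$ with entries
\[
f_0=\lambda_0,\qquad f_1=\lambda_1,\qquad f_i=\lambda_i-\lambda_1^i\lambda_0^{1-i}\quad(i\ge2).
\]
Moreover $F_\lambda f(\lambda)=(0,\dots,0,\lambda_1^K\lambda_0^{2-K})$.

Let $\g_1=\R^K\times\R^K$ and $\g_2^*=\R^K\times\mathfrak{so}(K)$. Define the bracket through the skew matrices
\[
B_\mu(e,f)=(F_\lambda f,\ Sf-F_\lambda^{\mathsf T}e),\qquad\mu=(\lambda,S).
\]
The map $\mu\mapsto B_\mu$ is injective, so $\g$ is stratified. The matrix $B_\mu$ is invertible when $\lambda_0\lambda_1\ne0$. Hence the regular stabilisers equal $\g_2$, and (S) fails.

We work in a small neighbourhood $O$ of $\mu_0=((1,0,\dots,0),0)$. Define $e(\mu)$ by requiring that $e_K=S_{12}$ and that the components $1,\dots,K-1$ of $Sf(\lambda)-F_\lambda^{\mathsf T}e$ vanish. The component $0$ is then $O(|\lambda_1|^K)$, because $\langle f,Sf-F_\lambda^{\mathsf T}e\rangle=-\langle F_\lambda f,e\rangle$. So the smooth map $\zeta(\mu)=(e(\mu),f(\lambda))$ satisfies
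\[
\|B_\mu\zeta(\mu)\|\lesssim|\lambda_1|^K.
\]
The map $\lambda\mapsto f(\lambda)$ is a local diffeomorphism. At $\lambda=(1,0,\dots,0)$ we have $e=(-S_{10},\dots,-S_{K-1,0},S_{12})$. Thus $\zeta$ is a submersion on $O$, if $O$ is small enough.

Let $\Theta$ be the set of $\mu\in O\cap b^{-2}\mathbb Z^{n_2}$ with $|\lambda_1|\le b^{-1/K}$. Fix nonzero functions $\varphi\in C_c^\infty(\g_1)$ and $\chi$ with $\mathcal F\chi\in C_c^\infty(\g_2^*)$. Put
\[
k_\mu(z,u)=\varphi(z-b\zeta(\mu))\,b^{-2n_2}\chi(u/b^2)e^{i\mu(u)},\qquad k=\sum_{\mu\in\Theta}\pm k_\mu.
\]
Write $h^\mu(z)$ for the Fourier transform of a kernel $h$ in $u$. The Plancherel and Young inequalities give $\|h\|_*\le\sup_\mu\|h^\mu\|_{L^1(\g_1)}$. For our $k$, only boundedly many terms contribute at each central frequency $\mu$, and $\|z\|\lesssim b$ and $\|\mu\|+\|B_\mu z\|\lesssim1$ on the support of $k^\mu(z)$. By \eqref{fields}, $k$ is admissible.

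Let $\Sigma=\sum_{\mu\in\Theta}|k_\mu|^2$. Then $\int\Sigma\approx b^{-2n_2}\#\Theta\approx b^{-1/K}$. Since $\zeta$ is a submersion, only $O(b^{2n_2-n_1})$ terms are nonzero at each point, so $\Sigma\lesssim b^{-Q}$. By Khintchine's inequality, some choice of signs gives
\[
\|k\|_1\gtrsim\int\Sigma^{1/2}\gtrsim b^{Q/2}\int\Sigma\approx b^{Q/2-1/K}.
\]
Comparing this with \eqref{test} for $p=1$ and $m=D(1-\rho)/2$, we conclude that $D\ge Q-2/K$.
\end{proof}

\end{document}
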